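# Perfect and time-optimal state mapping in a V-type level structure with laser pulses of bounded amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is shown that a qubit stored in the two excited levels of a V-type system can be mapped exactly onto a cavity mode with laser pulses of finite amplitude. On resonance, and for any amplitude limit of at least three times the cavity coupling, the fastest mapping is found and proved to be unique. It consists of three rectangular pulses. Sharp conditions for exact mapping in the presence of field and atomic damping are also derived.

## 1. Introduction

Many optical quantum information devices rely on moving a qubit from an atom or a quantum dot to a cavity field. In a Λ-type system one finely tuned Raman pulse does this exactly [2]. In a V-type system the laser also drives the component of the qubit that should stay at rest, and the two components oscillate with incommensurate frequencies.

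Chimczak [1] proved that for this reason no single rectangular pulse gives a perfect mapping, and conjectured that sequences of pulses fail as well. He proposed a two-stage protocol whose error, bounded by $(2g/|\Omega|)^2$, vanishes in the limit of an infinitely intense first pulse. Here $g$ and $\Omega$ are the cavity and laser couplings. That protocol lasts at least $\pi/(\sqrt2 g)\approx2.22/g$, and its fastest reported example takes $3.85/g$. We know of no later improvement for this model.

Related problems have been studied in other systems. Composite pulses overcome incommensurate Rabi frequencies in trapped ions [3,4]. For Rydberg atoms, the fastest pulses acting on two subspaces at once have been found numerically and semi-analytically [5–7]. The minimum time for transfer in a single three-level system with bounded fields was derived in [8]. Stefanatos and Paspalakis studied optimal pulses of prescribed area [9], and obtained a constant pulse between two instantaneous ones as an optimal shortcut to adiabatic passage [10]. Our protocol has a similar pattern, but its amplitude is bounded and it has to serve both components of the qubit.

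In this paper we disprove the conjecture of [1] and determine how fast a perfect mapping can be when $|\Omega|\le M$. On resonance and for $M\ge3g$ we find the exact minimum time over all amplitude and phase modulations. It is about $2.09/g$ at $M=3g$ and tends to $\pi/(2g)$ for large $M$.

Section 2 describes the model. Section 3 shows that perfect mappings exist, and section 4 gives a speed limit valid at any detuning. The three-stage protocol is constructed in section 5, and its optimality is proved in section 6. Sections 7 and 8 deal with damping, and section 9 with experimental parameters.

## 2. The model

We use the model of [1]. The qubit occupies the excited levels $|0\rangle$ and $|1\rangle$, and $|2\rangle$ is the ground level. In the rotating-wave approximation,

$$H=-\Delta\sigma_{22}+(\Omega\sigma_{02}+g\hat a\sigma_{12}+{\rm h.c.})-i\kappa\hat a^\dagger\hat a-i\gamma_0\sigma_{00}-i\gamma_1\sigma_{11},\tag{1}$$

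where $\sigma_{ij}=|i\rangle\langle j|$, $\Delta$ is the detuning, and $\kappa,\gamma_0,\gamma_1$ are the field and atomic damping rates. With damping, (1) describes the evolution conditioned on the absence of decay events. The coupling $\Omega(t)$ may be any bounded measurable complex function. We set $g=1$ except where $g$ is written explicitly.

Let $|jn\rangle$ denote the atomic level $j$ with $n$ photons. The qubit states evolve as

$$|10\rangle\to a|10\rangle-ic|21\rangle-b|01\rangle,\qquad |00\rangle\to p|00\rangle+iq|20\rangle,$$

where $a(0)=p(0)=1$, the other amplitudes start from zero, and

$$\dot a=-c-\gamma_1a,\qquad \dot c=a-\bar\Omega b+(i\Delta-\kappa)c,\qquad \dot b=\Omega c-(\kappa+\gamma_0)b,\tag{2}$$

$$\dot p=\Omega q-\gamma_0p,\qquad \dot q=-\bar\Omega p+i\Delta q.\tag{3}$$

We call a mapping of duration $T$ *clean* if

$$a(T)=c(T)=q(T)=0.\tag{4}$$

The atom then ends in $|0\rangle$, and the field carries the qubit up to the factor $-b(T)/p(T)$. The mapping is *perfect* if this factor equals one.

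Multiplying $\Omega$ by a constant phase multiplies $b$ by that phase and does not change $p$. Hence a clean mapping can be made perfect whenever $|b(T)|=|p(T)|$. This always holds without damping, which is the case considered in sections 3–6.

For $\Delta=0$ and real $\Omega$ we have $p=\cos\theta$ and $q=-\sin\theta$, where $\theta=\int_0^t\Omega\,dt$ is the pulse area. During a rectangular pulse the real vector $(a,c,b)$ rotates with frequency $\sqrt{1+\Omega^2}$, and $\Omega a+b$ is conserved.

## 3. Existence of perfect mapping pulses for V systems

Let $\Delta=0$. We first apply a weak pulse with

$$\frac{\Omega_1}{\sqrt{1+\Omega_1^2}}=\frac{2-\sqrt2}{4},\qquad \Omega_1\approx0.148,$$

for the time $2\pi/\sqrt{1+\Omega_1^2}$. The vector $(a,c,b)$ makes a full turn and returns to $(1,0,0)$, while the area becomes $\pi-\pi/\sqrt2$.

We then apply $\Omega=1$ for the time $\pi/\sqrt2$. This takes the vector to $(0,0,1)$ and brings the area to $\pi$, so $b=-p=1$. Thus **two rectangular pulses with $|\Omega|\le g$ perform a perfect mapping**. By the result of [1], two is the smallest possible number.

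Other detunings and amplitude limits are covered by a standard theorem [13]. If the available Hamiltonians generate the Lie algebra of a compact connected group, then every element of that group is a finite product of their propagators with positive durations.

Here the two laser quadratures generate an $\mathfrak{su}(2)$ acting in the same way on $(b,c)$ and $(p,q)$. It contains $i(\sigma_{00}-\sigma_{22})$. The double commutator of this operator with $H|_{\Omega=0}$ is a nonzero multiple of $|10\rangle\langle21|+{\rm h.c.}$, which acts only in the first subspace. Further commutators give $\mathfrak{su}(3)\oplus0$, and subtraction gives $0\oplus\mathfrak{su}(2)$. The remaining generator $i\Delta\sigma_{22}$ adds at most a circle.

The group is therefore compact and contains $SU(3)\times SU(2)$. So a perfect mapping by finitely many rectangular pulses exists for every $\Delta$ and every $M>0$.

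## 4. The speed limit for state mapping

The two subspaces are linked by the quantities

$$z=\bar pb+\bar qc,\qquad w=pc-qb,\qquad |z|^2+|w|^2=1-|a|^2 .$$

Equations (2) and (3) give

$$\dot z=\bar qa,\qquad \dot w=pa+i\Delta w .\tag{5}$$

A clean mapping ends with $|z|=1$ and $w=0$. Since $|\dot z|\le|q|\sqrt{1-|z|^2}$, it requires $\int_0^T|q|\,dt\ge\pi/2$.

On the other hand, $\arcsin|q|$ changes at a rate of at most $M$ and vanishes at both ends, so

$$|q(t)|\le\sin\min\{Mt,\;M(T-t),\;\pi/2\}.$$

Let $M\ge4/\pi$. For $T<\pi/M$ the integral of $|q|$ would be smaller than $2/M\le\pi/2$. For $T\ge\pi/M$ it is at most $T-(\pi-2)/M$. Therefore

$$T\ge\frac{\pi}{2g}+\frac{\pi-2}{M}\tag{6}$$

for any detuning, even a time-dependent one.

To find the exact minimum on resonance we need a second consequence of (5). For $\Delta=0$ it gives $d(z/w)/dt=-ab/w^2$. Wherever $|a|<1$, the angle $\psi=\arctan|z/w|$ thus obeys

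$$|\dot\psi|\le J\equiv\frac{|a||b|}{1-|a|^2}.$$

Near $w=0$ the same follows by differentiating $w/z$. At short times $w\simeq t$ and $z=O(t^2)$, so $\psi$ starts at zero. It ends at $\pi/2$. Hence every clean mapping with $|a|<1$ on $(0,T]$ satisfies

$$\int_0^TJ\,dt\ge\frac\pi2 .\tag{7}$$

## 5. The three-stage state-mapping protocol

In this section and the next, $\Delta=0$ and $M\ge3$. The protocol uses the couplings $M$, $-\mu$, $M$ in this order. It is convenient to introduce a parameter $0\le\epsilon<1$ and write

$$\nu=\sqrt{1+M^2},\qquad \mu=\frac{M(1+\epsilon)}{M^2-\epsilon},\qquad \omega=\sqrt{1+\mu^2}=\frac{\nu\sqrt{M^2+\epsilon^2}}{M^2-\epsilon}.\tag{8}$$

### 5.1 The first stage

With $\Omega=M$ the solution is

$$a=\frac{M^2+\cos\nu t}{\nu^2},\qquad c=\frac{\sin\nu t}{\nu},\qquad b=M(1-a).$$

We keep this pulse on for the time

$$t_1=\frac1\nu\Big(\frac\pi2+\arcsin\epsilon\Big).\tag{9}$$

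At its end $b=\mu a$, and $a$ and $c$ take the values

$$a_1=\frac{M}{M+\mu}=1-\frac{1+\epsilon}{\nu^2},\qquad c_1=\frac{\sqrt{1-\epsilon^2}}{\nu}.$$

### 5.2 The second stage

The coupling $\Omega=-\mu$ preserves the relation $b=\mu a$. The unit vector $(\omega a,c)$ then rotates with frequency $\omega$. We stop when $a$ reaches $a_2=1/(M+\mu)$, which takes the time

$$t_2=\frac\beta\omega,\qquad \beta=\frac\pi2-\arcsin\frac{\sqrt{M^2+\epsilon^2}}{M\nu}-\arcsin\frac{\sqrt{1-\epsilon^2}}{\nu}.\tag{10}$$

### 5.3 The third stage

Now $Ma+b=1$, so the pulse $\Omega=M$ leads exactly to $(0,0,1)$. In terms of the remaining time $\tau$,

$$a=\frac{M}{\nu^2}(1-\cos\nu\tau),\qquad c=\frac M\nu\sin\nu\tau,\qquad b=1-Ma.\tag{11}$$

The condition $a=a_2$ at the start of the stage gives its duration,

$$t_3=\frac1\nu\Big(\frac\pi2-\arcsin\frac{\epsilon}{M^2}\Big).\tag{12}$$

### 5.4 The area condition

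The mapping is perfect if the total area $\Theta=M(t_1+t_3)-\mu t_2$ equals $\pi$. After multiplication by $\nu/M$, this condition reads

$$\Gamma(\epsilon)\equiv\arcsin\epsilon-\arcsin\frac{\epsilon}{M^2}-\pi\Big(\frac\nu M-1\Big)-\frac{(1+\epsilon)\beta}{\sqrt{M^2+\epsilon^2}}=0 .\tag{13}$$

Clearly $\Gamma(0)<0$. At $\epsilon=0.78$, equation (10) gives $\beta\le\pi/2-1.625/\nu$. The last term of (13) is then at most

$$1.78\,\frac{\nu}{M}\cdot\frac1\nu\Big(\frac\pi2-\frac{1.625}{\nu}\Big)$$

in magnitude. This expression and the other two subtracted terms decrease with $M$ for $M\ge3$. Their values at $M=3$ give

$$\Gamma(0.78)>0.894-0.087-0.170-0.628>0 .$$

So (13) has a root with $0<\epsilon<0.78$.

The angle $\arctan(b/c)$ runs from $0$ to $\pi/2$, and by (2) its derivative is $\Omega-J$. Therefore

$$\Theta-\frac\pi2=\int J\,dt=\int_0^1\frac{ab\,da}{(1-a^2)\sqrt{1-a^2-b^2}},\tag{14}$$

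where $b=\min\{M(1-a),\max(\mu a,1-Ma)\}$. This integral increases with $\mu$, and hence with $\epsilon$, so the root is unique.

From now on $\epsilon$ denotes this root, and a star marks quantities belonging to the protocol. Its duration is

$$T_\star=t_1+t_2+t_3=\frac\pi M+\Big(1+\frac\mu M\Big)\frac\beta\omega .\tag{15}$$

For $M=3g$ these formulas give $\epsilon\approx0.736$, $\mu\approx0.63g$ and $T_\star\approx2.09/g$.

For large $M$, equation (13) implies $\epsilon=O(1/M)$. Then $\beta=\pi/2-2/M+O(M^{-3})$ and $(1+\mu/M)/\omega=1+1/(2M^2)+O(M^{-3})$, so

$$T_\star=\frac{\pi}{2g}+\frac{\pi-2}{M}+\frac{\pi g}{4M^2}+O(g^2/M^3).\tag{16}$$

By (6), no detuning can improve the first two terms. The $1/M$ term is twice the term $(\pi/2-1)/M$ that follows from the optimum of [8] for a Λ-type system.

## 6. Nonexistence of a faster state mapping for V systems

We now prove that **for $\Delta=0$ and $M\ge3g$, every perfect mapping with $|\Omega(t)|\le M$ lasts at least $T_\star$, and only the protocol of section 5 attains this time.**

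Consider any clean mapping with $T\le T_\star$. We will show that it cannot make $\int(1-\mu J)\,dt$ smaller than the protocol does, and then use (7). The comparison at equal values of $|a|$ is in the spirit of the clock-form method for planar control systems [14]. The additional work is needed because $\Omega$ may be complex and $|a|$ need not be monotonic.

We write $A=|a|=\cos\alpha$. Since $|\dot A|\le|c|\le\sqrt{1-A^2}$, we have $|\dot\alpha|\le1$.

### 6.1 Two estimates for real solutions

Let $(x,y)$ be a Lipschitz curve in the unit disc such that

$$\dot x=-y,\qquad |\dot y-x|\le Mh,\qquad h=\sqrt{1-x^2-y^2}.\tag{17}$$

We can write $\dot y=x-uh$ with $|u|\le M$, taking $u=0$ where $h=0$. Then $d(h^2)/dt=2uyh$, so $h$ is Lipschitz and $\dot h=uy$ almost everywhere. Thus $(x,y,h)$ solves (2) with the real coupling $u$.

Fix a time $t'$, and let $(X,Y,Z)$ be the solution for the same $u$ that equals $(0,1,0)$ at $t'$. Its scalar product with $(x,y,h)$ is constant and equal to $y(t')$. Moreover $|\dot Y|=|X-uZ|\le\nu\sqrt{1-Y^2}$, so

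$$Y(t)\ge\cos\min\{\nu|t-t'|,\pi\}.$$

If $(x,y,h)=(1,0,0)$ at $t=0$, then $y(t')=X(0)=\int_0^{t'}Y\,dt$. This gives the first estimate,

$$y(t')\ge\begin{cases}\nu^{-1}\sin\nu t', & t'\le\pi/\nu,\\ \pi/\nu-t', & t'\ge\pi/\nu.\end{cases}\tag{18}$$

If instead $(x,y,h)=(0,0,1)$ at $t=T$, then $y(t')=Z(T)$. Suppose that $\tau=T-t'\le\pi/(2\nu)$. Then $Y\ge0$ on $[t',T]$, so $|Z(T)|\le M\int_{t'}^TY\,dt=M|X(T)|$. At time $T$ we therefore have

$$\nu^2Z^2\le M^2(X^2+Z^2)=M^2(1-Y^2)\le M^2\sin^2\nu\tau .$$

This gives the second estimate,

$$|y(T-\tau)|\le\frac M\nu\sin\nu\tau .\tag{19}$$

### 6.2 The end of the mapping

For any constant $\varphi$, the pair $x={\rm Re}(e^{i\varphi}a)$, $y={\rm Re}(e^{i\varphi}c)$ satisfies (17), because $|b|\le h$. It ends at $x=y=0$. We apply (19) for all $\varphi$ and integrate $|\dot A|\le|c|$. Since $t_3<\pi/(2\nu)$, comparison with (11) gives

$$|c(T-\tau)|\le c_\star(T_\star-\tau),\qquad A(T-\tau)\le a_\star(T_\star-\tau)\le a_2\tag{20}$$

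for $0\le\tau\le\min(t_3,T)$. In particular $T>t_3$, because $A(0)=1$.

Let $t_c$ be the last time at which $A=a_1$. By (20), $t_c<T-t_3$. On $[t_c,T]$ we have $A\le a_1<1/\omega$. There we can define angles $\phi,\chi\in[0,\pi/2]$ and a function $S$ by

$$\cos\phi=\frac{|c|}{\sqrt{1-A^2}},\qquad \sin\chi=\frac{\mu A}{\sqrt{1-A^2}},\qquad S(A)=\int_A^{a_1}\frac{\sqrt{1-\omega^2s^2}}{1-s^2}\,ds .$$

Then $\mu J=\sin\phi\sin\chi$, and $-\dot A\le|c|$ gives $\dot S\le\cos\phi\cos\chi$. Hence

$$1-\mu J\ge\dot S+1-\cos(\phi-\chi).\tag{21}$$

For the protocol, (21) is an equality. In its second stage $\phi_\star=\chi_\star$. In its third stage $\phi_\star\ge\chi_\star$, because $b_\star\ge\mu a_\star$ there.

At equal remaining times $\tau\le t_3$, the bounds (20) give

$$\phi\ge\phi_\star\ge\chi_\star\ge\chi .$$

So $1-\cos(\phi-\chi)$ is at least its protocol value during the last $t_3$, and it is non-negative before that. The integral of $\dot S$ equals $S(0)$ in both cases. Therefore

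$$\int_{t_c}^T(1-\mu J)\,dt\ge\int_{t_1}^{T_\star}(1-\mu J_\star)\,dt .\tag{22}$$

### 6.3 The beginning of the mapping

We first bound $t_c$. Let $\alpha_k=\arccos a_k$. From (20) and $|\dot\alpha|\le1$ we get $T-t_3-t_c\ge\alpha_2-\alpha_1$. Since $T\le T_\star$, this gives

$$t_c\le t_1+D,\qquad D=t_2-(\alpha_2-\alpha_1)=\int_{t_1}^{t_1+t_2}(1-\dot\alpha_\star)\,dt .$$

In the second stage of the protocol $d(c_\star/a_\star)/dt=1/a_\star^2$. The non-negative quantity $N=\tan\alpha_\star-c_\star/a_\star$ therefore obeys $-a_\star^2\dot N=1-\dot\alpha_\star\ge0$. It follows that

$$D\le a_1^2N(t_1)\le\sqrt{1-a_1^2}-c_1\le\frac{\sqrt{2(1+\epsilon)}-\sqrt{1-\epsilon^2}}{\nu}.$$

Both this bound and $t_1$ increase with $\epsilon$. Using $\epsilon<0.78$, we find

$$\nu t_c<1.571+0.895+1.887-0.625<3.75 .\tag{23}$$

Thus $t_c<1.19$. Also $a_1\ge4/5$, so $\alpha_1<0.65$. On $[0,t_c]$ we then have $\alpha\le(t_c+\alpha_1)/2<0.92$. Hence $\tan\alpha<3/2$, and

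$$2\sqrt{1-A^2}\le MA .\tag{24}$$

On this interval define real $y$ and $v$ by $y+iv=\bar ac/A$. Then $\dot A=-y$ and $h^2\equiv1-A^2-y^2=|b|^2+v^2$. Differentiating $Ay={\rm Re}(\bar ac)$ gives

$$A-\dot y=\frac{v^2+{\rm Re}(\bar a\bar\Omega b)}{A}.$$

By (24), $v^2=(h-|b|)(h+|b|)\le MA(h-|b|)$. Therefore $|\dot y-A|\le Mh$. The pair $(A,y)$ satisfies (17), and the estimate (18) applies to it.

Suppose that $t_c\ge\pi/\nu$. Then (18) and (23) would give

$$1+\epsilon=\nu^2\int_0^{t_c}y\,dt\ge2-\tfrac12(\nu t_c-\pi)^2>1.81,$$

which contradicts $\epsilon<0.78$. So $t_c<\pi/\nu$, and by (18) $A$ decreases strictly on $[0,t_c]$. On this interval $|\dot h|\le My=-M\dot A$, which yields

$$|b|\le h\le M(1-A)\le\mu A .\tag{25}$$

We can now use $A$ as the integration variable. Since $|b|\le h$,

$$\int_0^{t_c}(1-\mu J)\,dt\ge\int_{a_1}^1G(A,h)\,dA,\qquad G=\frac{1-\mu Ah/(1-A^2)}{\sqrt{1-A^2-h^2}} .$$

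Direct differentiation gives

$$\frac{\partial G}{\partial h}=\frac{h-\mu A}{(1-A^2-h^2)^{3/2}} .$$

In the range (25), $G$ is thus smallest at $h=M(1-A)$, which is the first stage of the protocol. Consequently

$$\int_0^{t_c}(1-\mu J)\,dt\ge\int_0^{t_1}(1-\mu J_\star)\,dt .\tag{26}$$

### 6.4 The minimum time

We have found that $A<1$ on $(0,T]$, so (7) holds. By (14), the protocol satisfies (7) with equality. Adding (22) and (26) gives

$$T-\frac{\mu\pi}{2}\ge\int_0^T(1-\mu J)\,dt\ge\int_0^{T_\star}(1-\mu J_\star)\,dt=T_\star-\frac{\mu\pi}{2}.$$

Hence $T=T_\star$, and both (22) and (26) are equalities.

Equality in (26) requires $|b|=h=M(1-A)$ on $[0,t_c]$. Equality in (22) requires $\phi=\chi$ up to $T-t_3$, and $(\phi,\chi)=(\phi_\star,\chi_\star)$ afterwards. Both require $\dot A=-|c|$. These relations force $|a|$, $|b|$ and $|c|$ to equal their protocol values at all times.

The relation $\dot A=-|c|$ means that $\bar ac\ge0$, so $a$ and $c$ stay real and positive for $0<t<T$. Then $\bar\Omega b=a-\dot c$ is real, and so is $\bar b\dot b=\Omega\bar bc$. The phase of $b$ is therefore constant, and $\Omega=\dot b/c$ equals the protocol pulse times a constant phase, almost everywhere. The condition $b=-p$ fixes this phase, which completes the proof.

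## 7. The effect of field and atomic damping

We now allow arbitrary $\kappa,\gamma_0,\gamma_1\ge0$ and arbitrary $\Delta$. The laser amplitude must be finite, but no limit is set in advance. Efficiency bounds for emission into travelling photons are given in [11,12]. Here the photon stays in the cavity, and the atom has to be emptied exactly.

### 7.1 The upper bound

As in relaxation-optimized transfer between spins [15], we follow only moduli. Put $|a|=R\cos\alpha$ and $r=\sqrt{|b|^2+|c|^2}=R\sin\alpha$. Equations (2) give $d|a|/dt\ge-r-\gamma_1|a|$ and $\dot r\le|a|-\kappa r$. With $\eta=(\kappa-\gamma_1)/2$ we obtain

$$\dot\alpha\le1-\eta\sin2\alpha,\qquad -\frac{\dot R}{R}\ge\ell(\alpha)\equiv\gamma_1\cos^2\alpha+\kappa\sin^2\alpha .\tag{27}$$

If $\eta\ge1$, the right-hand side of the first inequality vanishes at some $\alpha\le\pi/4$. The angle cannot pass this value, so $a$ never vanishes and no clean mapping exists.

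If $\eta<1$, define

$$t_0=\int_0^{\pi/2}\frac{d\alpha}{1-\eta\sin2\alpha},$$

which equals $\arccos(-\eta)/\sqrt{1-\eta^2}$ for $|\eta|<1$. By (27), the quantity

$$\ln R+\int_0^\alpha\frac{\ell(s)\,ds}{1-\eta\sin2s}$$

does not increase. At $\alpha=\pi/2$ the integral equals $(\kappa+\gamma_1)t_0/2$, by the symmetry $s\to\pi/2-s$. Every clean mapping therefore obeys

$$|b(T)|^2\le e^{-(\kappa+\gamma_1)t_0}.\tag{28}$$

### 7.2 Clean mappings that approach the bound

Let $\eta<1$. We first construct an idealized mapping and then make it exact with finite pulses.

Call a continuous family of operations *attainable* if it is a uniform limit of continuous families of finite sequences of rectangular pulses, dark intervals included. Products and uniform limits of attainable families are attainable.

Short intense pulses converge to rotations about two axes, acting identically on $(b,c)$ and $(p,q)$. Conjugation gives rotations about the third axis. For small complex $\xi$ we can thus attain

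$$V(\xi)=\begin{pmatrix}\bar\xi&s\\-s&\xi\end{pmatrix},\qquad s=\sqrt{1-|\xi|^2}.$$

We can also interleave dark intervals with diagonal rotations. By the Trotter formula, this attains free evolution with $\Delta$ replaced by any real $\delta$, while $b$ and $p$ acquire the phase $(\Delta-\delta)t$.

Apply $V(\xi_1)$, then this free evolution for a time $t$, and then $V(\xi_2)$. Let $(a_0,c_0)$ solve (2) with $\Omega=0$ and detuning $\delta$, and put $\rho=e^{[i(\Delta-\delta)-\gamma_0]t}$. The final amplitudes are

$$a=a_0,\qquad c=\xi_2c_0,\qquad b=s_2c_0,$$

$$q=-s_2\rho\bar\xi_1-s_1\xi_2e^{i\delta t},\qquad p=\rho\bar\xi_1\bar\xi_2-s_1s_2e^{i\delta t}.$$

For $\delta=0$, the free solution turns (27) into equalities until $a_0$ vanishes. So $a_0(t_0)=0$, $c_0>0$ on $(0,t_0]$, and $c_0(t_0)^2=e^{-(\kappa+\gamma_1)t_0}$. Hence the map

$$f:(t,\delta,\xi_2,\xi_1)\mapsto(a,c,q)$$

of six real variables vanishes at $P=(t_0,0,0,0)$. At this point

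$$\partial_ta=-c_0(t_0),\qquad \partial_\delta a=-i\int_0^{t_0}c_0(t_0-t')\,c_0(t')\,dt' .$$

The first derivative is real, the second is imaginary, and neither is zero. The Jacobian $Df(P)$ is block triangular, and its other two diagonal blocks are $\xi_2\mapsto c_0\xi_2$ and $\xi_1\mapsto-\rho\bar\xi_1$. It is therefore invertible.

Let $f_n\to f$ be the maps produced by the approximating pulse sequences. For any sufficiently small ball around $P$ and all large $n$, the continuous map ${\rm id}-Df(P)^{-1}f_n$ sends the ball into itself. By Brouwer's theorem, $f_n$ has an exact zero in that ball.

We conclude that **a clean mapping exists if and only if $\kappa<\gamma_1+2g$**. The supremum of the transfer probability $|b|^2$ is the right-hand side of (28). It depends on neither $\Delta$ nor $\gamma_0$, and it is approached with $|p|\to1$.

## 8. Removal of the damping factor

A clean mapping still distorts the qubit if $|b|\ne|p|$. It was noticed in [1] that spontaneous emission can reduce this distortion. We now find when it can be removed completely, assuming $\kappa>0$ and $\kappa\ge\gamma_1$.

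Equations (2) and (3) give, for a clean mapping,

$$|p(T)|\ge e^{-\gamma_0T},\qquad |b(T)|\le e^{-\gamma_1T}.$$

If $\gamma_0<\gamma_1$, these imply $|b|<|p|$. If $\gamma_0=\gamma_1$, the second inequality is strict, because $b$ is nonzero during some interval and decays at the rate $\kappa+\gamma_0>\gamma_1$. So a perfect mapping requires $\gamma_0>\gamma_1$.

Conversely, let $\gamma_0>\gamma_1$ and $\eta<1$. Before the sequence of section 7.2 we insert a storage stage of duration $t_s$. In it, short dark intervals alternate with intense pulses of area $\pi$, as in dynamical decoupling [16]. Each pulse reverses the signs of $b,c,p,q$ but not of $a$. In the Trotter limit the cavity coupling cancels, and the stage multiplies $|10\rangle$ by $e^{-\gamma_1t_s}$ and $|00\rangle$ by $e^{-\gamma_0t_s}$.

We add $t_s$ as a seventh variable and $\ln|b/p|=0$ as a seventh equation. At $P$ the first six equations hold for every $t_s$, and

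$$\ln|b/p|=(\gamma_0-\gamma_1)t_s-\tfrac12(\kappa+\gamma_1)t_0 .$$

This has a simple zero at a positive $t_s$. The enlarged Jacobian is again block triangular and invertible, so the same fixed-point argument gives exact solutions with finite pulses.

Thus, for $\kappa>0$ and $\kappa\ge\gamma_1$, **a mapping with conditional fidelity exactly one for all input states exists if and only if $\kappa<\gamma_1+2g$ and $\gamma_0>\gamma_1$**. The success probability $|p|^2$ of our construction approaches

$$\exp\Big[-\frac{\gamma_0(\kappa+\gamma_1)\,t_0}{\gamma_0-\gamma_1}\Big].$$

We do not claim that this value is optimal.

## 9. Experimental feasibility

Consider the quantum dot parameters used in [1], $g=2\pi\times10$ GHz and $\gamma_0=\gamma_1=0.016g$. Without damping, the three-stage protocol with $M=3g$ is exact and lasts about 33 ps. The $3.85/g$ example of [1] lasts about 61 ps, and it needs $|\Omega|=1000g$ to bring its error below $5\times10^{-7}$. The lower amplitude is useful, because counter-rotating terms limit the use of intense pulses in quantum dots [1].

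To reach a high fidelity with damping, [1] had to assume $\kappa=0.032g$, forty times below the experimental value quoted there. Section 7 shows that a clean mapping exists even at that experimental value, $\kappa\approx1.28g$. The best transfer probability is then only about $0.02$, compared with $0.93$ at $\kappa=0.032g$. Since $\gamma_0=\gamma_1$, no pulse can remove the damping factor, and it has to be compensated elsewhere in the algorithm, as [1] assumes.

## 10. Conclusions

We have shown that a qubit in a V-type system can be mapped perfectly onto a cavity mode. Without damping this is possible at every detuning and every amplitude limit, and on resonance two rectangular pulses suffice. On resonance and for $M\ge3g$, the unique fastest mapping consists of the three pulses $M,-\mu,M$ and has the duration (15). With damping, the atom can be emptied exactly if and only if $\kappa<\gamma_1+2g$, and the best transfer probability is given by (28).

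These results are exact within the model (1), which neglects counter-rotating terms, pure dephasing and pulse errors. The exact minimum time for $M<3g$ or $\Delta\ne0$ remains open, as does the best damped mapping under a prescribed amplitude limit.
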